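\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Independent sets in regular graphs of given edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp version of the Kahn--Zhao theorem that takes connectivity into account. Let $\Gamma$ be a $d$-regular graph on $2n$ vertices in which every cut with at least $d/2$ vertices on each side has at least $k$ edges, where $k\le d^{3/2}/\log d$. Then $\Gamma$ has at most $2^{n+o(Ma)}\left((1+a)^M+(1-a)^M\right)$ independent sets, where $M=\lceil n/d\rceil$, $a=2^{-k/(2d)}$ and $d\to\infty$. Cyclic covers of $K_{d,d}$ attain this bound whenever $d$ is even and divides $n$ and $k$. In particular, the maximum over $(d-1)$-edge-connected graphs is $2^n(1+1/\sqrt2+o(1))^{n/d}$. The proof compares an arbitrary regular graph with an Ising model on about $n/d$ spins, using containers, entropy and edge splitting.
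\end{abstract}

\maketitle

\section{Introduction}

Write $i(\Gamma)$ for the number of independent sets of a graph $\Gamma$, and suppose that $\Gamma$ is $d$-regular with $2n$ vertices. Answering a question of Granville, Alon~\cite{Alon} proved that $i(\Gamma)\le 2^{(1+o(1))n}$ as $d\to\infty$. The sharp inequality
\begin{equation}\label{eqn:KZ}
i(\Gamma)\le (2^{d+1}-1)^{n/d}<2^n\cdot 2^{n/d}
\end{equation}
is due to Kahn~\cite{Kahn} in the bipartite case and to Zhao~\cite{Zhao} in general. The factor $2^{n/d}$ has a simple meaning. The extremal graph consists of $n/d$ disjoint copies of $K_{d,d}$, and an independent set may choose a side in each copy separately.

Potukuchi and Yepremyan~\cite{PY} asked how much of this factor survives when $\Gamma$ is required to be well connected. They gave a cyclic construction which is $(d-1)$-edge-connected and still has $2^{n+\Omega(n/d)}$ independent sets. In the other direction, they proved that the factor drops to at most $2+o(1)$ for connected Abelian Cayley graphs of degree $\Omega(\log n\,(\log\log n)^{11})$.

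Much more is known under expansion hypotheses. The asymptotic formula of Korshunov and Sapozhenko~\cite{KS} for the hypercube, and Sapozhenko's container method~\cite{Sap}, have been extended to wide classes of bipartite expanders~\cite{JPP,JMP,CEGK}. Algorithms which treat the poorly expanding sets of a regular bipartite graph separately are given in~\cite{JPP,CDKP}. The closest general upper bound to ours is that of Hadas and Peled~\cite{HP}. For regular bipartite graphs, they bound the second-order term of $\log i(\Gamma)$ in terms of local expansion parameters, with unspecified absolute constants. These results do not identify the largest possible second-order term at a given connectivity, which is the problem we study here.

\section{Our results}

A cut $(U,V\setminus U)$ of a $d$-regular graph $\Gamma=(V,E)$ is \emph{large} if both sides have at least $d/2$ vertices. Every other nontrivial cut has at least $d$ edges. So for $k\le d$, all large cuts have at least $k$ edges if and only if $\Gamma$ is $k$-edge-connected, and the former condition remains meaningful for $k>d$. For an integer $M\ge0$ and $0\le a\le 1$, put
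\[
Z_M(a):=(1+a)^M+(1-a)^M=2\sum_{j\text{ even}}\binom Mj a^j .
\]
This is the partition function of the Ising model on a cycle of length $M$. It is nondecreasing in both $M$ and $a$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a $d$-regular graph on $2n$ vertices in which every large cut has at least $k$ edges, where $0\le k\le d^{3/2}/\log d$. Let $M=\lceil n/d\rceil$ and $a=2^{-k/(2d)}$. Then
\[
i(\Gamma)\le 2^{\,n+o(Ma)}\,Z_M(a)
\]
as $d\to\infty$, uniformly in $n$, $k$ and $\Gamma$.
\end{theorem}

The graph need not be bipartite, and no relation between $n$ and $d$ is assumed. For $k=0$ we have $Z_M(a)=2^M$, as in~\eqref{eqn:KZ}. As $k/d$ grows, the second-order term decays exponentially. The next result shows that the rate of decay and the constant in front are both correct.

\begin{proposition}\label{prop:lower}
For integers $M\ge1$ and $0\le j\le d/7$ there is a $d$-regular bipartite graph on $2n=2Md$ vertices in which every large cut has at least $2j\lfloor d/2\rfloor$ edges, and which has at least $2^n(1-2^{-d})^M Z_M(2^{-j/2})$ independent sets.
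\end{proposition}

Thus Theorem~\ref{thm:main} is tight, up to the term $o(Ma)$, whenever $d$ is even and divides $n$ and $k$. Taking $j=1$ gives the sharp answer to the question from~\cite{PY}.

\begin{corollary}\label{cor:conn}
Let $d\to\infty$ and $n/d\to\infty$ with $d\mid n$. The maximum of $i(\Gamma)$ over $(d-1)$-edge-connected $d$-regular graphs on $2n$ vertices is
\[
2^n\left(1+\frac1{\sqrt2}+o(1)\right)^{n/d}.
\]
For even $d$, the same holds for $d$-edge-connected graphs.
\end{corollary}

Some questions remain open. When $d\nmid k$, our upper and lower bounds differ by a factor of up to $\sqrt2$ in the value of $a$ (for even $d$). We do not determine the exact maximizers. We also do not know the analogue of Corollary~\ref{cor:conn} for vertex-connectivity, since our examples have cuts consisting of two vertices.

We now introduce the notation for the proof. For $C\subseteq V$, let $E(C)$ be the set of edges inside $C$, and let $\partial C$ be the set of edges leaving $C$. The \emph{bad edges} of $C$ are
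\[
B(C):=E(C)\cup E(V\setminus C).
\]
We call $C$ \emph{sparse} if $\Gamma[C]$ has maximum degree at most $d/10$, and we define
\[
\cost(C):=n-\log i(\Gamma[C]).
\]
For a weighting $w\colon E\to[0,\infty)$ and $E'\subseteq E$, write $w(E')=\sum_{e\in E'}w(e)$. We say that $w$ is \emph{admissible} if $w(B(C))\le\cost(C)$ for every sparse set $C$. We will see that the constant weighting $1/d$ is admissible. Throughout, $\log$ has base $2$ and $\ell:=1+\ln(2d)$. Our main lemma holds for every regular graph.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be a $d$-regular graph on $2n$ vertices, and let $w$ be an admissible weighting in which every large cut has weight at least $\kappa\ge0$. Given $0<\epsilon\le 1/6$ and $0<\beta<1$, put
\[
m=\left\lfloor\frac{n}{(1-\epsilon)d}\right\rfloor,\qquad s=\frac{1-\beta}{1+12\kappa/d},\qquad r=\frac{\beta\epsilon d}{50\ell}.
\]
Then
\[
\log i(\Gamma)\le n+\log Z_m\left(2^{-s\kappa/2}\right)+20n\,2^{-r}.
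\]
\end{lemma}

\subsection*{Remark}
Lemma~\ref{lem:main} also contains the main theorem of~\cite{PY}. A Cayley graph can have a large cut with only $O(d)$ edges, so one needs a nonconstant weighting. We construct it in Appendix~\ref{sec:cayley}, using only vertex-transitivity.

\subsection{Organization}
Section~\ref{sec:prelim} collects the tools we need and deduces Theorem~\ref{thm:main} from Lemma~\ref{lem:main}. In Section~\ref{sec:mainlem} we state three lemmas, combine them to prove Lemma~\ref{lem:main}, and then prove them in turn. Proposition~\ref{prop:lower} is proved in Appendix~\ref{sec:covers}.

\section{Preliminaries}\label{sec:prelim}

We write $H$ for Shannon entropy in bits. Besides the chain rule and subadditivity, we use the following consequence of Jensen's inequality.

\begin{fact}\label{fact:gibbs}
If $X$ takes values in a finite set $\Omega$ and $g\colon\Omega\to\mathbb R$, then
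\[
H(X)\le \E g(X)+\log\sum_{x\in\Omega}2^{-g(x)}.
\]
In particular, if $X$ is a random subset of a set of size at most $L$, then $H(X)\le r\,\E|X|+2L\,2^{-r}$ for every $r\ge0$.
\end{fact}

To \emph{split off} two edges $xz,zy$ of a multigraph is to delete them and, if $x\ne y$, to add a new edge $xy$. We need the Eulerian case of Mader's splitting theorem, which is due to Lov\'asz.

\begin{theorem}[\cite{Lovasz,Mader78}]\label{thm:split}
Let $z$ be a non-isolated vertex of a loopless multigraph in which all degrees are even. Then some two edges at $z$ can be split off without changing the maximum number of edge-disjoint paths between any two vertices other than $z$.
\end{theorem}

A \emph{fractional perfect matching} is a weighting in which the edges at each vertex have total weight $1$.

\begin{proposition}\label{prop:adm}
The constant weighting $1/d$ is admissible. So is $x/20$, for every fractional perfect matching $x$. Moreover, every sparse set $C$ satisfies
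\begin{equation}\label{eqn:cost}
\bigl||C|-n\bigr|\le |B(C)|/d\le\cost(C).
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be a fractional perfect matching. Summing its weights over the vertices of $C$ and over those of $V\setminus C$ gives $x(E(V\setminus C))-x(E(C))=n-|C|$. For $x\equiv1/d$, this implies the first inequality in~\eqref{eqn:cost}. In general it gives
\begin{equation}\label{eqn:balance}
x(B(C))=n-|C|+2x(E(C)).
\end{equation}
Let $\nu$ be the size of a maximal matching of $\Gamma[C]$. Then $i(\Gamma[C])\le 3^\nu2^{|C|-2\nu}$. Since $\log(4/3)>2/5$, we get
\[
\cost(C)\ge n-|C|+2\nu/5.
\]
The $2\nu$ matched vertices meet every edge of $E(C)$, so $|E(C)|\le \nu d/5$. Hence~\eqref{eqn:balance} gives $|B(C)|/d\le\cost(C)$.

Finally, put $y=n-|C|+\nu/5$. Then $y\ge0$, because $n-|C|\ge-|E(C)|/d$. For any $x$ we have $x(E(C))\le2\nu$, and therefore
\[
x(B(C))\le y+4\nu\le 20(y+\nu/5)\le20\cost(C).\qedhere
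\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}}
Apply the lemma with
\[
w\equiv \frac1d,\qquad \kappa=\frac kd\le\frac{\sqrt d}{\log d},\qquad \epsilon=(\log d)^{-1/3},\qquad \beta=\frac{\epsilon}{1+\kappa}.
\]
Note that $a=2^{-\kappa/2}$. We have $\ell(1+\kappa)(\kappa/2+2\log d)=O(d/\log d)=o(\epsilon^2d)$. So for large $d$ we have $r\ge\kappa/2+2\log d$, and
\[
20n\,2^{-r}\le 20Ma/d=o(Ma).
\]
Next, $\kappa\ge s\kappa\ge\kappa-\epsilon-12\kappa^2/d=\kappa-o(1)$. Thus $a':=2^{-s\kappa/2}$ satisfies $a\le a'\le(1+o(1))a$. Also $m\le(1+2\epsilon)M$. For $x\in[0,1]$ we have $Z_{j+1}(x)\le(1+x)Z_j(x)$ and $\frac{d}{dx}\ln Z_M(x)\le M$. It follows that
\[
\ln Z_m(a')\le\ln Z_M(a)+M(a'-a)+2\epsilon Ma'=\ln Z_M(a)+o(Ma),
\]
which proves the theorem. \qed

\section{Proof of Lemma~\ref{lem:main}}\label{sec:mainlem}

We first outline the argument. A typical independent set lies in a sparse set $F$ with few bad edges. We describe $F$ approximately by its trace on a set $R$ of at most about $n/d$ vertices, together with a short list of corrections. We then turn the approximation into a container. The corrections and the container are paid for by a small fraction of the cost. Almost all of the cost is therefore left to pay for the trace on $R$, and this is why the constant comes out sharp.

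The first of our three lemmas provides $R$, as part of a random structure which does not depend on $F$.

\begin{lemma}\label{lem:skeleton}
Let $0<\epsilon\le1/6$. There is a random tuple $\omega=(R,R',\mathcal T,\pi)$, where $R,R'\subseteq V$, $\mathcal T\subseteq E$, and $\pi$ maps each vertex to one of its neighbors, with the following properties.
\begin{enumerate}
\item We always have $|R|\le n/((1-\epsilon)d)$ and $|\mathcal T|\le6n$. Moreover, $|\pi^{-1}(u)|\ge(1-\epsilon)d$ for every $u\in R$.
\item Every vertex of $\pi(V)$ is joined to $R\cup R'$ by a path, possibly of length zero, with edges in $\mathcal T$.
\item For every edge $yz$, we have $\Prob(\pi(y)=z)\le 2/d$ and $\Prob(yz\in\mathcal T)\le 14\ell/(\epsilon d^2)$.
\item For every $F\subseteq V$, we have $\E|R'|\le 6\ell|B(F)|/(\epsilon d^2)$.
\end{enumerate}
\end{lemma}

The second lemma produces the container.

\begin{lemma}\label{lem:container}
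Let $F$ be sparse, let $I\subseteq F$ be independent, and let $F_0\subseteq V$. There are sets $T_1,T_2\subseteq I$ and a sparse set $C\supseteq I$, which is a function of $(F_0,T_1,T_2)$ alone, such that
\[
|T_1|+|T_2|\le\frac{23|F_0\triangle F|+50\cost(F)+10\cost(C)}{d}.
\]
\end{lemma}

The third lemma bounds the weighted number of traces.

\begin{lemma}\label{lem:ising}
Let $R\subseteq V$, and let $w'$ be a weighting in which every cut separating two vertices of $R$ has weight at least $\kappa'\ge0$. For $\sigma\subseteq R$, put $\phi(\sigma)=\min\{w'(B(F)):F\cap R=\sigma\}$. Then
\[
\sum_{\sigma\subseteq R}2^{-\phi(\sigma)}\le Z_{|R|}\left(2^{-\kappa'/2}\right).
\]
\end{lemma}

\subsection{Reconstruction: Proof of Lemma~\ref{lem:main} given Lemmas~\ref{lem:skeleton},~\ref{lem:container} and~\ref{lem:ising}}
We may assume that $r\ge1$, since $\log i(\Gamma)\le 2n$. Let $I$ be a uniformly random independent set. Let $F=F(I)$ be a sparse set of minimum cost among those containing $I$. Such a set exists because $I$ itself is sparse. Take $\omega$ from Lemma~\ref{lem:skeleton}, independently of $I$, and define
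\[
\sigma=F\cap R,\qquad \sigma'=F\cap R',\qquad \xi=\mathcal T\cap B(F),\qquad F_0=\{y\in V:\pi(y)\notin F\}.
\]
If we know whether an edge is bad and whether one of its ends is in $F$, then we know whether the other end is in $F$. By property (2), the tuple $(\omega,\sigma,\sigma',\xi)$ therefore determines $F\cap\pi(V)$, and hence $F_0$.

Let $T_1,T_2,C$ be given by Lemma~\ref{lem:container}, and put $D=\E\cost(C)$. The choice of $F$ ensures that $\cost(F)\le\cost(C)$. So by~\eqref{eqn:cost},
\begin{equation}\label{eqn:D}
\E|B(F)|/d\le\E\cost(F)\le D.
\end{equation}
Given $(\omega,\sigma,\sigma',\xi,T_1,T_2)$, the set $I$ is one of the $2^{n-\cost(C)}$ independent subsets of $C$. Consequently,
\begin{equation}\label{eqn:chain}
\log i(\Gamma)=H(I\mid\omega)\le H(\sigma\mid\omega)+H(\sigma',\xi,T_1,T_2\mid\omega)+n-D.
\end{equation}

We start with the second entropy term. A vertex $y$ lies in $F_0\triangle F$ exactly when $y\pi(y)\in B(F)$. Since $F$ and $\omega$ are independent, properties (3) and (4) together with~\eqref{eqn:D} give
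\[
\E|F_0\triangle F|\le4D,\qquad \E|\xi|\le\frac{14\ell}{\epsilon d}D,\qquad \E|R'|\le\frac{6\ell}{\epsilon d}D.
\]
By Lemma~\ref{lem:container} and the inequality $\ell/\epsilon\ge6$,
\[
\E(|T_1|+|T_2|)\le\frac{152}dD\le\frac{26\ell}{\epsilon d}D.
\]
Given $\omega$, the sets $\xi,T_1,T_2$ lie in fixed sets of sizes at most $6n,2n,2n$. Also $H(\sigma'\mid\omega)\le\E|R'|$. Fact~\ref{fact:gibbs} and $r\ge1$ now yield
\begin{equation}\label{eqn:overhead}
H(\sigma',\xi,T_1,T_2\mid\omega)\le r\cdot\frac{46\ell}{\epsilon d}D+20n\,2^{-r}\le\beta D+20n\,2^{-r}.
\end{equation}

We turn to the first entropy term. Fix $\omega$. Obtain $w^+$ from $w$ by adding, for each vertex $y$, the amount $3\kappa/d$ to the weight of $y\pi(y)$. We claim that every cut separating two vertices of $R$ has $w^+$-weight at least $\kappa$. For large cuts this is the hypothesis. In any other such cut, a side with fewer than $d/2$ vertices contains some $u\in R$. By property (1), at least $5d/6-d/2=d/3$ vertices of $\pi^{-1}(u)$ lie on the other side, so the added weight alone is at least $\kappa$.

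Apply Lemma~\ref{lem:ising} with $w'=sw^+$ and $\kappa'=s\kappa$, and apply Fact~\ref{fact:gibbs} with $g=\phi$. We have $\phi(\sigma)\le sw^+(B(F))$ and $|R|\le m$. Averaging over $\omega$ gives
\[
H(\sigma\mid\omega)\le s\,\E\,w^+(B(F))+\log Z_m\left(2^{-s\kappa/2}\right).
\]
Since $w$ is admissible,
\[
\E\,w^+(B(F))=\E\,w(B(F))+\frac{3\kappa}d\,\E|F_0\triangle F|\le\left(1+\frac{12\kappa}d\right)D.
\]
By the definition of $s$, we conclude that
\begin{equation}\label{eqn:trace}
H(\sigma\mid\omega)\le(1-\beta)D+\log Z_m\left(2^{-s\kappa/2}\right).
\end{equation}
When~\eqref{eqn:overhead} and~\eqref{eqn:trace} are substituted into~\eqref{eqn:chain}, the terms involving $D$ cancel, and the lemma follows. \qed

\subsection{A random skeleton: Proof of Lemma~\ref{lem:skeleton}}
The idea of recording phases along a random subgraph with small edge marginals appears in the work of Hadas and Peled~\cite{HP}. The additional requirement here is that each vertex of $R$ should account for almost $2d$ vertices of $\Gamma$.

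For an oriented edge $e=(u,v)$, let $S(e)=N(u)\cup N(v)$. Give each oriented edge an independent Poisson clock of rate $d^{-2}$. Initially all vertices are \emph{uncovered}. When the clock of $e=(u,v)$ rings, we do nothing if all of $S(e)$ is covered. Otherwise we \emph{keep} $e$, add $uv$ to $\mathcal T$, and perform exactly one of the following steps.
\begin{itemize}
\item[(a)] If at least $\epsilon d$ vertices of $S(e)$ are covered, choose one of them, $y$, uniformly at random. Let $x=u$ if $y\in N(u)$, and $x=v$ otherwise. Add the edges $xy$ and $y\pi(y)$ to $\mathcal T$.
\item[(b)] If (a) does not apply and $|N(u)\cap N(v)|>\epsilon d$, add $u$ to $R'$.
\item[(c)] In the remaining case, add $u$ to $R$.
\end{itemize}
Then every uncovered $y\in S(e)$ becomes covered, and we set $\pi(y)=u$ if $y\in N(u)$ and $\pi(y)=v$ otherwise. Almost surely all vertices are eventually covered.

Each kept edge covers a new vertex and adds at most three edges to $\mathcal T$, so $|\mathcal T|\le6n$. A step of type (c) covers at least $(2-2\epsilon)d$ new vertices, of which at least $(1-\epsilon)d$ are in $N(u)$. This proves (1).

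By induction on time, both ends of every kept edge are joined to $R\cup R'$ in $\mathcal T$. Indeed, in a step of type (a), the vertex $\pi(y)$ is an end of an edge kept earlier. This proves (2).

For (3), note that each vertex $y$ lies in $S(e)$ for at least $d^2$ and at most $2d^2$ oriented edges $e$. The first of these to ring is uniformly distributed among them, and at most $2d$ of them have a given vertex $z$ as an end. Hence $\Prob(\pi(y)=z)\le2/d$.

It also follows that each uncovered vertex is covered at rate at least $1$. Condition on the history up to any finite stopping time. The expected remaining time until all of $S(e)$ is covered is then at most
\[
\int_0^\infty\min\{1,2d\exp(-t)\}\,dt=\ell .
\]
The edge $e$ can be kept later only if its clock rings in this period. By optional stopping,
\begin{equation}\label{eqn:kept}
\Prob(e\text{ is kept later}\mid\text{history})\le\ell/d^2.
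\end{equation}
A fixed edge of $\Gamma$ can enter $\mathcal T$ in three ways, each with two orientations.
\begin{itemize}
\item As a kept edge. By~\eqref{eqn:kept}, each orientation has probability at most $\ell/d^2$.
\item As the edge $xy$ in a step of type (a). One of the $2d$ oriented edges at $x$ must be kept and must choose $y$. This has probability at most $2d\cdot\frac{\ell}{d^2}\cdot\frac1{\epsilon d}=\frac{2\ell}{\epsilon d^2}$.
\item As the edge $yz$ with $z=\pi(y)$ in a step of type (a). First we need $\pi(y)=z$. After $y$ is covered, one of at most $2d^2$ oriented edges must be kept and must choose $y$. Applying~\eqref{eqn:kept} at the time when $y$ is covered, we bound the probability by $\frac2d\cdot2d^2\cdot\frac\ell{d^2}\cdot\frac1{\epsilon d}=\frac{4\ell}{\epsilon d^2}$.
\end{itemize}
The total is at most $2(1+2+4)\ell/(\epsilon d^2)$, which proves (3).

Finally, let $F\subseteq V$. Every triangle contains an edge of $B(F)$, so $\Gamma$ has at most $d|B(F)|$ triangles. Hence at most $6|B(F)|/\epsilon$ oriented edges lie in more than $\epsilon d$ triangles. Only these can give steps of type (b), and each is kept with probability at most $\ell/d^2$. This proves (4). \qed

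\subsection{Containers: Proof of Lemma~\ref{lem:container}}
We use two loops. The first is modeled on Sapozhenko's approximation procedure~\cite{Sap}, and the second is the algorithm of Kleitman and Winston~\cite{KW}. Fix an ordering of $V$, and always select the first eligible vertex. Both $T_1$ and $T_2$ are initially empty.
\begin{itemize}
\item Set $F_1\gets F_0$. While some $v\in I$ has more than $d/2$ neighbors in $F_1$, add $v$ to $T_1$ and set $F_1\gets F_1\setminus N(v)$.
\item Let $S=\{v\in V:|N(v)\cap F_1|\le d/2\}$, and set $C\gets S$.
\item While some $v\in C$ has more than $d/10$ neighbors in $C$, do the following. If $v\in I$, add $v$ to $T_2$ and set $C\gets C\setminus N(v)$. Otherwise set $C\gets C\setminus\{v\}$.
\end{itemize}
After the first loop we have $I\subseteq S$, and the second loop deletes no vertex of $I$. So the final set $C$ is sparse and contains $I$. The set $F_1=F_0\setminus N(T_1)$ determines $S$. The second loop can be replayed from $S$ and $T_2$, since a selected vertex is in $I$ exactly when it is in $T_2$. Thus $C$ is a function of $(F_0,T_1,T_2)$.

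Put $\delta=|F_0\triangle F|$. Every $v\in I$ has at most $d/10$ neighbors in $F$. So each round of the first loop deletes at least $2d/5$ vertices of $F_0\setminus F$, and at most $d/10$ vertices of $F$. Therefore
\[
|T_1|\le\frac{5|F_0\setminus F|}{2d}\le\frac{5\delta}{2d},\qquad |F\setminus F_1|\le|F\setminus F_0|+\frac{|F_0\setminus F|}4\le\delta .
\]
Each $v\in S\setminus F$ has at least $d/2$ neighbors outside $F_1$. Each of them is either in $F\setminus F_1$ or joined to $v$ by an edge of $B(F)$. Hence $\frac d2|S\setminus F|\le d\delta+2|B(F)|$. By~\eqref{eqn:cost},
\[
|S|\le n+5\cost(F)+2\delta\qquad\text{and}\qquad|C|\ge n-\cost(C).
\]
Each addition to $T_2$ deletes more than $d/10$ vertices, so
\[
|T_2|\le\frac{10}d\left(5\cost(F)+2\delta+\cost(C)\right).
\]
Adding the bounds on $|T_1|$ and $|T_2|$ completes the proof. \qed

\subsection{Comparison with a cycle: Proof of Lemma~\ref{lem:ising}}
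The statement is immediate if $|R|\le1$, so let $h=|R|\ge2$. By approximating from above, we may assume that $w'$ is rational. Choose a positive integer $q$ such that every $qw'(e)$ is an even integer. Let $\Lambda$ be the multigraph with $qw'(e)$ copies of each edge $e$. Any two vertices of $R$ are joined by at least $q\kappa'$ edge-disjoint paths in $\Lambda$.

Splitting off keeps all degrees even. So we may apply Theorem~\ref{thm:split} repeatedly until every vertex outside $R$ is isolated. We obtain a multigraph $\Lambda'$ on $R$ in which every nontrivial cut has at least $q\kappa'$ edges. The edges of $\Lambda'$ correspond to pairwise edge-disjoint trails in $\Lambda$.

Say that $\sigma\subseteq R$ \emph{violates} an edge $xy$ of $\Lambda'$ if $|\sigma\cap\{x,y\}|$ and the length of the corresponding trail have different parities. Suppose that $F\cap R=\sigma$. Along a trail with no edge in $B(F)$, membership in $F$ alternates. So the trail of each violated edge uses a copy of an edge of $B(F)$. It follows that $\sigma$ violates at most $q\phi(\sigma)$ edges.

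We now use the Fortuin--Kasteleyn representation~\cite{FK} and the comparison with a cycle from the theory of network reliability, due to Lomonosov and Polesskii~\cite{LP} (see also~\cite{Karger}). Let each edge of $\Lambda'$ become \emph{open} at an independent exponential time of rate $(\ln2)/q$. Let $c(t)$ be the number of components of the graph on $R$ formed by the edges open at time $t$. For each $\sigma$, the probability that it violates no edge open at time $1$ is at least $2^{-\phi(\sigma)}$. On the other hand, a set $\sigma$ which violates no open edge is determined by its trace on a set containing one vertex from each component. Hence
\[
\sum_{\sigma\subseteq R}2^{-\phi(\sigma)}\le\E\,2^{c(1)}.
\]
When there are $j\ge2$ components, at least $jq\kappa'/2$ edges join different components. So $c(t)$ decreases by one at rate at least $j\kappa'(\ln2)/2$. Thus $c(t)$ is stochastically dominated by the pure death process which starts at $h$, has exactly these rates, and stops at $1$. At time $1$, that process is distributed as $\max\{1,X\}$, where $X\sim\operatorname{Bin}(h,a)$ and $a=2^{-\kappa'/2}$. Therefore
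\[
\E\,2^{c(1)}\le\E\,2^X+\Prob(X=0)=(1+a)^h+(1-a)^h,
\]
as required. \qed

\appendix

\section{Cyclic covers of $K_{d,d}$}\label{sec:covers}

Here we prove Proposition~\ref{prop:lower}. For $i\in\mathbb Z_M$, take disjoint sets $X_i,J_i,Y_i$ of sizes $d-j$, $j$ and $d$. Split $Y_i$ into parts $Y_i'$ and $Y_i''$ of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Join $X_i$ completely to $Y_i$, and join $J_i$ completely to $Y_i'\cup Y_{i+1}''$. The resulting graph $\Gamma$ is bipartite and $d$-regular.

We first count independent sets. Given $\tau\in\{+,-\}^{\mathbb Z_M}$, choose for each $i$
\begin{itemize}
\item a nonempty subset of $Y_i$, if $\tau_i=-$;
\item any subset of $X_i\cup J_i$, if $\tau_i=\tau_{i+1}=+$;
\item any subset of $X_i$, if $\tau_i=+$ and $\tau_{i+1}=-$.
\end{itemize}
The union of these sets is independent, and it determines $\tau$. Let $t(\tau)$ be the number of sign changes of $\tau$ around the cycle. The third case occurs exactly $t(\tau)/2$ times, so
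\[
i(\Gamma)\ge(2^d-1)^M\sum_\tau2^{-j\,t(\tau)/2}=2^n(1-2^{-d})^MZ_M(2^{-j/2}).
\]

Now let $(U,V\setminus U)$ be a large cut. Put $K_i=X_i\cup Y_i$, and let $W_i$ be the smaller of $K_i\cap U$ and $K_i\setminus U$. The complete bipartite graph on $K_i$ has second smallest Laplacian eigenvalue at least $d-j$, so at least $(d-j)|W_i|/2$ edges join $W_i$ to $K_i\setminus W_i$. At most $j|W_i|$ edges join $W_i$ to $V\setminus K_i$. Moving each $W_i$ to the other side of the cut therefore gives a set $U^*$ with
\[
|\partial U|\ge|\partial U^*|+\frac{d-3j}2\sum_i|W_i|\ge|\partial U^*|+\frac{2d}7\sum_i|W_i|.
\]
Suppose first that the sets $K_i$ are not all on the same side of the new cut. Then there are at least two indices $i$ for which $K_i$ and $K_{i+1}$ are separated. For each of them, every vertex of $J_i$ meets at least $\lfloor d/2\rfloor$ edges of $\partial U^*$. So $|\partial U|\ge2j\lfloor d/2\rfloor$.

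Otherwise, after taking complements if necessary, we have $U^*\subseteq\bigcup_iJ_i$. Then $|\partial U^*|=d|U^*|$, and hence $|\partial U|\ge\frac{2d}7|U|\ge d^2/7\ge jd$. \qed

\section{Cayley graphs}\label{sec:cayley}

We show how Lemma~\ref{lem:main} implies the theorem of Potukuchi and Yepremyan. The proof of the next proposition follows the method of atoms of Mader~\cite{Mader71} and Watkins~\cite{Watkins}.

\begin{proposition}\label{prop:transitive}
Every connected vertex-transitive graph $\Gamma$ of degree $d$ has a fractional perfect matching in which every large cut has weight at least $d/200$.
\end{proposition}

\begin{proof}
A \emph{block} is a nonempty vertex set whose images under $\operatorname{Aut}(\Gamma)$ are pairwise equal or disjoint. Each block induces a vertex-transitive graph. We construct blocks $V=A_0\supset A_1\supset\cdots$, each inducing a graph of degree at least $0.9d$.

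Suppose that $\Gamma[A_i]$ has a cut with at least $d/4$ vertices on each side and fewer than $d^2/100$ edges. Among the sides of such cuts, choose $A$ with the fewest boundary edges in $\Gamma[A_i]$, and subject to this with the fewest vertices. Then $|A|\le|A_i|/2$. Also $|A|>0.8d$, since otherwise $A$ would have at least $(d/4)(0.1d)$ boundary edges.

Let $A'\ne A$ be an image of $A$ which meets $A$, so that $A'\subseteq A_i$. In this paragraph, boundaries are taken in $\Gamma[A_i]$. If $|A\cap A'|\ge d/4$, then also $|A_i\setminus(A\cup A')|\ge d/4$, and the inequality
\[
|\partial(A\cap A')|+|\partial(A\cup A')|\le2|\partial A|
\]
contradicts the choice of $A$. If $|A\cap A'|<d/4$, then $A\setminus A'$ and $A'\setminus A$ have more than $d/4$ vertices each, and
\[
|\partial(A\setminus A')|+|\partial(A'\setminus A)|\le2|\partial A|
\]
gives the same contradiction. So $A_{i+1}:=A$ is a block. The degree drops by less than $d^2/(100|A_{i+1}|)$ in this step. The sizes at least halve at each step and stay above $0.8d$, so the total drop is at most $d/40$. The construction can therefore continue.

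Let $A$ be the last block constructed. If $A=V$, the constant weighting $1/d$ has the required property. Otherwise, form the simple graph whose vertices are the images of $A$, two of them being adjacent if an edge of $\Gamma$ joins them. This graph is connected and vertex-transitive, say of degree $\Delta$. By Mader's theorem~\cite{Mader71} it is $\Delta$-edge-connected. For each adjacent pair of blocks, spread the weight $|A|/\Delta$ evenly over the edges between them. By transitivity, this defines a fractional perfect matching $x_1$.

Let $(U,V\setminus U)$ be a large cut with $|\partial U|<d^2/100$. In each block, the smaller side $W$ of this cut has fewer than $d/4$ vertices, and so it sends at least $0.65d|W|$ edges to the rest of the block. Thus $U$ differs in at most $d/65$ vertices from a union $U^*$ of blocks, and $U^*\ne\emptyset,V$. It follows that
\[
x_1(\partial U)\ge x_1(\partial U^*)-d/65\ge|A|-d/65\ge0.8d.
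\]
The average of $x_1$ and the constant weighting $1/d$ is the required matching.
\end{proof}

Let $x$ be this matching. By Proposition~\ref{prop:adm}, we may apply Lemma~\ref{lem:main} with $w=x/20$, $\kappa=d/4000$, $\epsilon=1/6$ and $\beta=1/2$. Since $Z_m(a)\le2(1+a)^m$, we obtain
\[
\log i(\Gamma)\le n+1+O\left(n\,2^{-cd/\log d}\right)
\]
for an absolute constant $c>0$. In particular, $i(\Gamma)\le2^{n+1}(1+o(1))$ once $d$ exceeds a large constant times $\log n\log\log n$. This includes the range of~\cite{PY}. We do not claim that it is optimal.

\end{document}
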